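# Cutting a Permutation into Blocks Shows that Inversions and the Major Index are Asymptotically Joint-Independently-Normal

Claude

*Autonomous unpublished manuscript*

**Abstract:** We give a short, elementary proof of the theorem of Baxter and Zeilberger that the number of inversions and the major index of a random permutation are asymptotically independent and normal. Cut the permutation into blocks. Up to negligible errors, the first statistic depends only on *which* entries lie in each block, and the second only on *how they are ordered* there. These two pieces of information are exactly independent. Convergence of all mixed moments, and the version with a prescribed last entry, follow in a few lines.

## Card Statistics

Shuffle a deck and cut it into a few piles. Tell one friend which cards are in each pile, but not their order. Tell another friend the relative order of the cards within each pile, but not which cards they are. Neither friend has learned anything about what the other was told. We will see that the first friend can estimate the number of inversions of the deck very well, and that the second can do the same for its major index.

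## Two Permutation Statistics

Let $\pi=\pi_1\cdots\pi_n$ be a uniformly random element of $S_n$, with $n\ge2$. An *inversion* is a pair of positions $j<k$ with $\pi_j>\pi_k$, and $inv(\pi)$ is the number of inversions. A *descent* is a position $k$ with $\pi_k>\pi_{k+1}$, and the *major index* $maj(\pi)$ is the sum of the descents. For instance, $527418693$ has $inv=15$ and $maj=1+3+4+6+8=22$.

MacMahon [M] showed that the two statistics have the same distribution. Its mean and variance are
$$
m_n=\frac{n(n-1)}4,\qquad \sigma_n^2=\frac{n(n-1)(2n+5)}{72},
$$
and it is asymptotically normal (Feller [Fe], p. 257). We reprove these classical facts below. Put
$$
X_n=\frac{inv(\pi)-m_n}{\sigma_n},\qquad Y_n=\frac{maj(\pi)-m_n}{\sigma_n}.
$$
Let $\mathcal N$ be the standard normal law, $\Phi$ its distribution function, and $\mu_r$ its $r$-th moment, so that $\mu_{2r}=(2r)!/(2^rr!)$ and $\mu_{2r+1}=0$.

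The **theorem of Baxter and Zeilberger** [BZ] has three parts. First, for all real $x,y$,
$$
\lim_{n\to\infty}\Pr(X_n\le x,\ Y_n\le y)=\Phi(x)\Phi(y). \tag{Dist}
$$
Second, for all integers $r,s\ge0$,
$$
\lim_{n\to\infty}E[X_n^rY_n^s]=\mu_r\mu_s. \tag{Mom}
$$
Third, both limits hold when $\pi$ is uniform among the permutations with a prescribed last entry $i$. We prove all three parts, the last one uniformly in $i$.

## Some History

The subject began with a question of Janson, passed on by Knuth, about the covariance of $inv$ and $maj$. Ekhad [E] found it to be $n(n-1)/8$. Baxter and Zeilberger [BZ] then proved the theorem by deriving recurrences for the mixed factorial moments, guessing the leading terms, and checking the guesses by computer. Thiel [T] carried the moment method over to words.

The closest earlier work is Swanson's second proof of (Dist) [Sw], which answered a question of Romik and Zeilberger. It starts from Roselle's formula [R] for the joint generating function, extracts a correction factor by Möbius inversion on the lattice of set partitions, and bounds that factor through a series of estimates.

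For the related pair formed by $inv$ and the *number* of descents, Dörr and Heiny [DH] replace $inv$ by its Hájek projection and apply a Gaussian approximation theorem for $1$-dependent vectors. Like them, we replace statistics by nearby ones. Our replacements, however, are exactly independent. So the proof needs no joint generating function, no recurrence, no limit theorem for dependent variables, and not even the covariance.

The ingredients are old. The decomposition in the next section is the factorization of a permutation with respect to a Young subgroup (see [BB], Section 2.4), and cutting into blocks to gain independence goes back to Bernstein [Be]. We have not found them applied to this theorem before.

## A Combinatorial Cut

Cut the positions $1,\dots,n$ into $K$ blocks of consecutive positions, of lengths $b_1,\dots,b_K$. The *content* of the $j$-th block is the set $C_j$ of entries of $\pi$ in it. Its *pattern* $\rho_j\in S_{b_j}$ is the relative order of those entries.

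Every ordered partition $C=(C_1,\dots,C_K)$ of $\{1,\dots,n\}$ into sets of these sizes, together with every choice of patterns, comes from exactly one permutation. Hence **$C,\rho_1,\dots,\rho_K$ are independent, and each is uniformly distributed**.

Now write
$$
inv=I+I',\qquad maj=M+M',
$$
where

- $I$ counts the inversions between different blocks;
- $I'=inv(\rho_1)+\dots+inv(\rho_K)$ counts the inversions inside blocks;
- $M$ is the sum of the descents $k$ for which $k$ and $k+1$ lie in the same block;
- $M'$ is the sum of the descents at the $K-1$ cuts.

For example, $527\,|\,418\,|\,693$ has contents $\{2,5,7\},\{1,4,8\},\{3,6,9\}$ and patterns $213,213,231$. Here $I=11$, $I'=4$, $M=13$ and $M'=9$.

The number $I$ counts the pairs $x>y$ with $x\in C_j$, $y\in C_l$ and $j<l$, so it is a function of $C$. The number $M$ is a function of the patterns. Therefore **$I$ and $M$ are independent**.

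## A refresher on one statistic at a time

This section contains only classical material. It is included to keep the proof self-contained.

Let $c_k$ be the number of $j<k$ with $\pi_j>\pi_k$. The Lehmer code $\pi\mapsto(c_1,\dots,c_n)$ is a bijection from $S_n$ onto $\prod_{k=1}^n\{0,\dots,k-1\}$, and $inv=\sum c_k$. So $inv$ is a sum of independent variables, the $k$-th of them uniform on $\{0,\dots,k-1\}$. The same is true of $maj$.

[Here is why, using the code transform of Vajnovszki [V]. A position $k<n$ is a descent exactly when $c_{k+1}>c_k$. Put $c_{n+1}=0$, and let $d_k\in\{0,\dots,k-1\}$ be the residue of $c_k-c_{k+1}$ modulo $k$. Then $d_k=c_k-c_{k+1}+k$ if $k$ is a descent, and $d_k=c_k-c_{k+1}$ otherwise. Telescoping gives $\sum d_k=maj$. From the $d_k$ one recovers $c_n,c_{n-1},\dots,c_1$ in turn, so $\pi\mapsto(d_1,\dots,d_n)$ is a bijection onto the same product.]

Adding the means $(k-1)/2$ and the variances $(k^2-1)/12$ gives the stated $m_n$ and $\sigma_n^2$. In particular $\sigma_n^2\sim n^3/36$, and $\sigma_b^2\le b^3$ for every $b\ge1$. Multiplying the moment generating functions gives
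$$
L_n(u):=E[e^{uX_n}]=E[e^{uY_n}]=\prod_{k=1}^n\frac{h(ku/\sigma_n)}{h(u/\sigma_n)},\qquad h(z)=\frac{\sinh(z/2)}{z/2}.
$$
Near $0$ we have $\log h(z)=z^2/24-z^4/2880+O(z^6)$. For $u$ in a bounded subset of the complex plane, every $ku/\sigma_n$ is $O(n^{-1/2})$, so uniformly
$$
L_n(u)=\exp\Big(\frac{u^2}2-\frac{9u^4}{100\,n}+O(n^{-2})\Big). \tag{One}
$$
Taking $u$ imaginary shows that $X_n$ and $Y_n$ each tend to $\mathcal N$ in distribution. Taking $u=\pm1$, and using $x^{2k}\le(2k)!\,(e^x+e^{-x})$, shows that each of their even moments is bounded in $n$.

We also use two textbook facts (see [Bi], Sections 25 and 29). Suppose that $Z_n\to Z$ in distribution.

- *Slutsky's lemma*, for random variables or vectors: if $Z_n'-Z_n\to0$ in probability, then $Z_n'\to Z$ in distribution.
- *Uniform integrability*, for random variables: if $E[Z_n^2]$ is bounded, then $E[Z_n]\to E[Z]$.

## Back to the blocks

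Take $K=\lfloor n^{1/4}\rfloor$ blocks of lengths as equal as possible, so that $b_j\le 2n/K$. The patterns are independent and uniform, so
$$
Var(I')=\sum_{j=1}^K\sigma_{b_j}^2\le K\Big(\frac{2n}K\Big)^3=O(n^{5/2}).
$$
There are fewer than $K$ cuts, so $0\le M'\le Kn$, and
$$
Var(M')\le (Kn)^2\le n^{5/2}.
$$
Both variances are negligible next to $\sigma_n^2\sim n^3/36$. In other words, the *independent* random variables
$$
U_n=\frac{I-E[I]}{\sigma_n},\qquad V_n=\frac{M-E[M]}{\sigma_n}
$$
satisfy
$$
E[(X_n-U_n)^2]+E[(Y_n-V_n)^2]=\frac{Var(I')+Var(M')}{\sigma_n^2}=O(n^{-1/2}). \tag{Close}
$$

## The Finale

**The distribution.** By (Close) and Slutsky's lemma, $U_n$ and $V_n$ each tend to $\mathcal N$, because $X_n$ and $Y_n$ do. Since $U_n$ and $V_n$ are independent,
$$
\Pr(U_n\le x,\ V_n\le y)=\Pr(U_n\le x)\Pr(V_n\le y)\to\Phi(x)\Phi(y).
$$
By (Close) and Slutsky's lemma again, $(X_n,Y_n)$ has the same limit law as $(U_n,V_n)$. This proves (Dist).

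**The moments.** By (Dist), $X_n^rY_n^s$ tends in distribution to $G^rH^s$, where $G$ and $H$ are independent standard normal variables. Its square is at most $X_n^{2r+2s}+Y_n^{2r+2s}$, whose expectation is bounded. Uniform integrability gives (Mom).

**The last entry.** Let $\pi$ be uniform among the permutations ending in $i$, where $i$ may depend on $n$ in any way. The pattern $\pi'$ of its first $n-1$ entries is uniform in $S_{n-1}$. Passing from $\pi'$ to $\pi$ raises each of $inv$ and $maj$ by an amount between $0$ and $n-1$, and $m_n-m_{n-1}=(n-1)/2$. Hence
$$
\big(X_n(\pi),Y_n(\pi)\big)=\frac{\sigma_{n-1}}{\sigma_n}\big(X_{n-1}(\pi'),Y_{n-1}(\pi')\big)+O(n^{-1/2}),
$$
where the error bound holds for every $\pi$ and every $i$. Since $\sigma_{n-1}/\sigma_n\to1$, the limit law and the boundedness of moments pass from $\pi'$ to $\pi$. So (Dist) holds, and (Mom) follows as before. As the sequence $i=i(n)$ was arbitrary, the convergence is uniform in $i$. ∎

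[In particular, the conditional means of $X_n$ and $Y_n$ tend to $0$, and their conditional variances tend to $1$. So the limits are unchanged if one standardizes by the conditional mean and variance instead.]

## Encore: The finer asymptotics of the mixed moments

The theorem is now proved, and nothing above depends on this section. Baxter and Zeilberger end their article with computer-derived correction terms to (Mom) on all of $S_n$, and these too can be obtained by hand. Here we follow Swanson [Sw], whose correction factor is the $F_n$ below, but we write it as a sum over permutations in place of his Möbius inversion.

Let $H_n(p,q)=\sum_{\pi\in S_n}p^{inv(\pi)}q^{maj(\pi)}$ and $(p)_n=\prod_{k=1}^n(1-p^k)$. Roselle's formula ([R], in the form quoted in [Sw]) is the first equality in
$$
\sum_{n\ge0}\frac{H_n(p,q)\,z^n}{(p)_n(q)_n}=\prod_{a,b\ge0}\frac1{1-zp^aq^b}=\exp\sum_{\ell\ge1}\frac{z^\ell}{\ell(1-p^\ell)(1-q^\ell)}.
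$$
By the exponential formula, the coefficient of $z^n/n!$ in $\exp\sum x_\ell z^\ell/\ell$ is $\sum_{\tau\in S_n}\prod x_\ell$, with one factor $x_\ell$ for each cycle of $\tau$ of length $\ell$. Put $p=e^{u/\sigma_n}$ and $q=e^{v/\sigma_n}$, with $u,v$ complex and $|u|,|v|\le1$. We get
$$
E[e^{uX_n+vY_n}]=L_n(u)L_n(v)F_n,\qquad F_n=\sum_{\tau\in S_n}\ \prod_{\text{cycles of }\tau}w_\ell,
$$
where
$$
w_\ell=\frac{\big((1-p)(1-q)\big)^{\ell-1}}{(1+p+\dots+p^{\ell-1})(1+q+\dots+q^{\ell-1})}.
$$

For large $n$, all $p^j$ and $q^j$ with $0\le j<n$ have real part at least $1/2$. Hence $w_1=1$ and $|w_\ell|\le\delta^{\ell-1}$ for $2\le \ell\le n$, where $\delta=|1-p|\,|1-q|=O(n^{-3})$.

A permutation with $n-t$ cycles is a product of $t$ transpositions. So there are at most $n^{2t}$ of them, and each contributes at most $\delta^t$ in absolute value. The terms with $t\ge3$ therefore total $O(n^{-3})$. The $3$-cycles contribute $O(n^3\delta^2)=O(n^{-3})$ as well. What remains is $1+\binom n2w_2+3\binom n4w_2^2$, and
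$$
w_2=\tanh\frac u{2\sigma_n}\,\tanh\frac v{2\sigma_n}=\frac{uv}{4\sigma_n^2}+O(n^{-6}).
$$
With $\gamma_n=\binom n2/(4\sigma_n^2)=9/(2n+5)$, this gives, uniformly in $u$ and $v$,
$$
E[e^{uX_n+vY_n}]=L_n(u)L_n(v)\Big(1+\gamma_nuv+\tfrac12\gamma_n^2u^2v^2\Big)+O(n^{-3}). \tag{Two}
$$

Cauchy's estimates allow us to compare Taylor coefficients in (One) and (Two). From (One),
$$
E[X_n^{2r}]=\mu_{2r}\Big(1-\frac{9r(r-1)}{25n}+O(n^{-2})\Big).
$$
Since $L_n$ is even, (Two) now gives
$$
E[X_n^{2r}Y_n^{2s}]=\mu_{2r}\mu_{2s}\Big(1-\frac{9(r^2+s^2-r-s)}{25n}+O(n^{-2})\Big),
$$
and, for $r,s\ge1$,
$$
\begin{aligned}
E[X_n^{2r-1}Y_n^{2s-1}]&=\gamma_n(2r-1)(2s-1)\,E[X_n^{2r-2}]\,E[Y_n^{2s-2}]+O(n^{-3})\\
&=\mu_{2r}\mu_{2s}\Big(\frac9{2n}+\frac{486(r+s)-162(r^2+s^2)-1773}{100\,n^2}+O(n^{-3})\Big).
\end{aligned}
$$
These are the two closing formulas of [BZ]. The moments of odd total order vanish exactly, because replacing each entry $\pi_k$ by $n+1-\pi_k$ negates both $X_n$ and $Y_n$.

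## References

[BZ] Andrew Baxter and Doron Zeilberger, *The number of inversions and the major index of permutations are asymptotically joint-independently-normal* (second edition, 2011), arXiv:1004.1160.

[Be] Serge Bernstein, *Sur l'extension du théorème limite du calcul des probabilités aux sommes de quantités dépendantes*, Math. Ann. **97** (1927), 1–59.

[Bi] Patrick Billingsley, *Probability and Measure*, 3rd ed., Wiley, 1995.

[BB] Anders Björner and Francesco Brenti, *Combinatorics of Coxeter Groups*, Springer, 2005.

[DH] Philip Dörr and Johannes Heiny, *Joint extremes of inversions and descents of random permutations*, arXiv:2309.17314.

[E] Shalosh B. Ekhad, *The joy of brute force: the covariance of the major index and the number of inversions*, Personal Journal of S. B. Ekhad and D. Zeilberger, ca. 1995.

[Fe] William Feller, *An Introduction to Probability Theory and Its Applications*, vol. 1, 3rd ed., Wiley, 1968.

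[M] Percy A. MacMahon, *The indices of permutations and the derivation therefrom of functions of a single variable associated with the permutations of any assemblage of objects*, Amer. J. Math. **35** (1913), 281–322.

[R] David P. Roselle, *Coefficients associated with the expansion of certain products*, Proc. Amer. Math. Soc. **45** (1974), 144–150.

[Sw] Joshua P. Swanson, *On a theorem of Baxter and Zeilberger via a result of Roselle*, arXiv:1902.06724.

[T] Marko Thiel, *The inversion number and the major index are asymptotically jointly normally distributed on words*, arXiv:1302.6708.

[V] Vincent Vajnovszki, *Lehmer code transforms and Mahonian statistics on permutations*, arXiv:1203.3964.
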